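\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\ppt}{\mathrm{ppt}}
\newcommand{\joint}{\mathrm{joint}}

\begin{document}

\title{The Chernoff rate of quantum hypothesis testing\\ without joint measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper determines the Chernoff rate of tests that act on one sample state
at a time, with unlimited adaptivity. For every pair of finite-dimensional
states the rate is given by a variational formula that involves a single copy.
The pairs for which adaptive, separable or PPT tests reach the rate of joint
measurements are characterized; two invertible states form such a pair only if
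they commute. The rate of general separable tests is found on an open set of
pairs. An example with qubits shows that returning to partially measured states
can strictly increase the rate.
\end{abstract}

\section{Introduction}

A classical observation loses nothing by being read. A quantum observation
does, and so it can make sense to read it only in part. The statistician may
extract a little information from one sample state, put the state aside,
examine the others, and come back with a better question. This paper works out
how much that freedom is worth when one of two hypotheses must be chosen.

The matter has a practical side. The optimal test treats the whole sample as
one quantum system and requires coherent control over all of it. Operations on
individual states, coordinated by classical messages, are much less demanding.
One would like to know how fast the error can decline when only such operations
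are available.

Kargin (2005) compared the two kinds of tests by means of the fidelity $F$ of
the hypotheses. He placed the rates of both joint and independent measurements
between $-\log F$ and $-2\log F$, proved that they agree when one of the states
is pure, and asked whether joint measurements are ever asymptotically better.

The joint case is now well understood. Its rate was found by Audenaert et al.\
(2007) and Nussbaum and Szko{\l}a (2009). Cheng and Liu (2026) determined the
error up to a constant factor, and Nuradha et al.\ (2026) determined the
prefactor.

Less is known on the other side. Calsamiglia et al.\ (2008) showed that
repeating a fixed measurement can be strictly worse than measuring jointly.
Hayashi (2009) proved for invertible states that adaptivity does not raise the
rate if every sample state is measured only once. General adaptive protocols
were studied for qubits by Calsamiglia et al.\ (2010), through a relaxation to
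tests with positive partial transpose (PPT). Their computations, on samples of
a few dozen states, indicated that a gap to the joint rate persists. They also
considered it plausible that such protocols are asymptotically no better than a
repeated measurement. To my knowledge neither point has been settled, and no
formula for the adaptive rate has been given.

The main result, Theorem \ref{main}, replaces the fidelity bounds with the exact
adaptive rate for all pairs of states. The formula is variational rather than
closed, but it refers to one copy only. Theorem \ref{class} then lists all the
pairs for which this rate equals the joint rate, and shows that the list does
not grow if separable or PPT tests are allowed. In particular, the gap seen in
the computations exists for every noncommuting pair of invertible states, in
every dimension. Finally, a repeated measurement is asymptotically optimal among
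all separable tests on an open set of pairs (Theorem \ref{exact}), but it is not
optimal in general, even for qubits.

Locality here always refers to the division of the sample into its members. A
different problem arises when each state is shared by two parties who may act
jointly on their parts of the whole sample. For an advantage of two-way
communication in that problem see Owari and Hayashi (2014).

Section 2 defines the classes of tests and Section 3 recalls the known rates.
Adaptive measurements are treated in Section 4 and separable ones in Section 5.
Section 6 contains two examples, and Section 7 lists what remains open.

\section{Quantum Hypothesis Testing}

The sample consists of $N$ copies of a density matrix on $\mathbb{C}^d$, which
is $\rho_0$ or $\rho_1$ with equal probability. A test is an operator
$0\le T\le I$ corresponding to acceptance of $\rho_0$. Its average error is
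\begin{equation}
R=\tfrac12\left[\tr\rho_0^{\otimes N}(I-T)+\tr\rho_1^{\otimes N}T\right].
\end{equation}
We distinguish five classes of tests, each contained in the next.

An \emph{independent} test applies the same measurement to every copy and bases
the decision on the outcomes.

An \emph{adaptive} test, also called an LOCC test, is described by a finite
rooted tree. At an inner node the researcher selects a copy and applies to it an
\emph{instrument}, that is, a finite family of $d\times d$ matrices with
$\sum_kK_k^*K_k=I$. Outcome $k$ changes the unnormalized state $A$ of this copy
to $K_kAK_k^*$ and leads to the $k$-th child. Decisions are made at the leaves.
There is no bound on the depth, and a copy may be selected any number of times.
More general local operations add nothing. Indeed, refining the outcomes to
single Kraus operators cannot hurt, and a Kraus operator with values in a larger
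space is a $d\times d$ matrix followed by a known isometry. Random mixtures and
limits of tests do not lower the infimum of $R$ either.

A \emph{separable} test is based on a measurement with finitely many outcomes of
the form $E_{x,1}\otimes\dots\otimes E_{x,N}$, where $E_{x,i}\ge0$.

A \emph{PPT} test satisfies $0\le T^{\Gamma_S}\le I$ for every
$S\subset\{1,\dots,N\}$, where $\Gamma_S$ transposes the copies in $S$.

A \emph{joint} test is arbitrary.

We write $R_N^{\ad}$ for the infimum of $R$ over adaptive tests and put
$\xi_{\ad}=\limsup_N(-\frac1N\log R_N^{\ad})$. The same notation is used for the
three larger classes.

\section{Classical and Joint Chernoff Bounds}

If an observation has distribution $p$ or $q$, the smallest average error is
$\frac12\sum_x\min\{p(x),q(x)\}$. For distributions on a finite set, the theorem
of Chernoff (1952) says that
\begin{equation}\label{chernoff}
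\lim_{N\to\infty}-\frac1N\log\sum_x\min\{p^{\otimes N}(x),q^{\otimes N}(x)\}
=D_c(p,q),
\end{equation}
where $D_c(p,q)=-\log\inf_{0<s<1}\sum_ip_i^sq_i^{1-s}$. Accordingly, we let
$\xi_{\ind}$ be the supremum of $D_c(p,q)$ over measurements of one copy.

For joint tests, Audenaert et al.\ (2007) and Nussbaum and Szko{\l}a (2009)
proved that
\begin{equation}\label{qcb}
\xi_{\joint}=-\log\min_{0\le s\le1}Q_s,\qquad Q_s=\tr\rho_0^s\rho_1^{1-s},
\end{equation}
with $Q_0$ and $Q_1$ defined by continuity. Together with Kargin's bounds, the
inclusions between the classes give
\begin{equation}\label{chain}
-\log F\le\xi_{\ind}\le\xi_{\ad}\le\xi_{\sep}\le\xi_{\ppt}\le\xi_{\joint}
\le-2\log F,
\end{equation}
where $F=\|\sqrt{\rho_0}\sqrt{\rho_1}\|_1$.

\section{Adaptive Measurements}

\subsection{Generalities}

At any node of an adaptive test, each copy is described by a pair $(A,B)$ of
non-negative matrices, its unnormalized states under the two hypotheses. Given
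an instrument, we write $A_k=K_kAK_k^*$ and $B_k=K_kBK_k^*$. Call a function
$W_s(A,B)\ge0$ of a pair and of $s\in[0,1]$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $W_s(A,B)\le(\tr A)^s(\tr B)^{1-s}$, where $0^0=1$;
\item[(b)] $W_s(A,B)\le\sum_kW_s(A_k,B_k)$ for every instrument;
\item[(c)] $W_s(A,B)\le W_{s_0}(A,B)^{1-\theta}W_{s_1}(A,B)^{\theta}$ whenever
$s_0<s<s_1$ and $s=(1-\theta)s_0+\theta s_1$.
\end{enumerate}

There is a largest admissible function. Let $U^{(0)}$ be the right-hand side of
(a). Let $U^{(n+1)}_s(A,B)$ be the infimum of the right-hand sides of (b) and
(c), evaluated for $W=U^{(n)}$, over all instruments and all intervals
$[s_0,s_1]$. The trivial instrument shows that $U^{(n)}$ decreases to a limit
$U$. The limit is admissible, and by induction every admissible function lies
below every $U^{(n)}$. Put
\begin{equation}
u=\inf_{0\le s\le1}U_s(\rho_0,\rho_1).
\end{equation}
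Any finite sequence of moves of types (b) and (c) bounds $u$ from above, and any
admissible function bounds it from below. The idea of describing unlimited
interaction by an extremal function has a precedent in the work of Ma and Ishwar
(2013) on source coding.

\begin{theorem}\label{main}
For any two states, $R_N^{\ad}\le\frac12u^N$ for all $N$, and
\begin{equation}
\xi_{\ad}=\lim_{N\to\infty}-\frac1N\log R_N^{\ad}=-\log u.
\end{equation}
If both states are invertible, then there is a constant $C$ such that
\begin{equation}\label{twosided}
\tfrac12u^Ne^{-CN^{2/3}}\le R_N^{\ad}\le\tfrac12u^N.
\end{equation}
\end{theorem}

\textbf{Proof:} Step 1 constructs the test. Step 2 shows that an admissible
function with a Lipschitz property gives a lower bound on the error. Steps 3 and
4 supply such functions.

\emph{Step 1: the upper bound.} For arbitrary pairs $(A_i,B_i)$, $i=1,\dots,N$,
let $\mathcal R$ be the infimum of
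$\tr(\bigotimes A_i)(I-T)+\tr(\bigotimes B_i)T$ over adaptive tests. We claim
that for all $s$ and all $n_i\ge0$,
\begin{equation}\label{product}
\mathcal R\le\prod_iU_s^{(n_i)}(A_i,B_i).
\end{equation}
Deciding at once gives $\mathcal R\le\min\{\prod\tr A_i,\prod\tr B_i\}$. This
proves the claim if all $n_i=0$ or if one of the traces vanishes. Otherwise we
use induction on $\sum n_i$. Fix $s$ and $\eta>0$. For each $i$ with $n_i\ge1$,
choose an instrument or an interval whose value in the recursion is less than
$U^{(n_i)}_s(A_i,B_i)+\eta$.

Suppose that an instrument was chosen for some copy $j$. Apply it, use the
induction hypothesis with $n_j-1$ after each outcome, and sum over the outcomes.
The result is
\begin{equation}\label{eta}
\mathcal R\le\prod_i\bigl(U_s^{(n_i)}(A_i,B_i)+\eta\bigr).
\end{equation}

Suppose instead that all the choices are intervals $J_i$. On $J_i$ take a
positive function $c_i$, with $\log c_i$ affine, that is at least
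$U^{(n_i-1)}(A_i,B_i)$ at both endpoints and satisfies
$c_i(s)<U_s^{(n_i)}(A_i,B_i)+\eta$. By the recursion,
$c_i\ge U^{(n_i)}(A_i,B_i)$ throughout $J_i$. For $n_i=0$ take $J_i=[0,1]$ and
$c_i=U^{(0)}(A_i,B_i)$. Since $\log\prod c_i$ is affine, one endpoint $t$ of
$\bigcap J_i$ satisfies $\prod c_i(t)\le\prod c_i(s)$. This $t$ is an endpoint
of some $J_j$ with $n_j\ge1$. The induction hypothesis at $t$, with $n_j$
lowered by one, gives $\mathcal R\le\prod c_i(t)$. So (\ref{eta}) holds again.

Letting $\eta\to0$ proves (\ref{product}), and therefore $2R_N^{\ad}\le u^N$.

\emph{Step 2: a lower bound.} Let $W$ be admissible. Assume that there is a
$\Lambda$ such that, on every pair of the form $(K\rho_0K^*,K\rho_1K^*)$, either
$W_s=0$ for all $s$, or $W$ is positive and
\begin{equation}\label{lip}
|\log W_s-\log W_t|\le\Lambda|s-t|.
\end{equation}
We claim that, with $C$ depending only on $\Lambda$,
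\begin{equation}\label{lower}
2R_N^{\ad}\ge e^{-CN^{2/3}}\Bigl(\min_sW_s(\rho_0,\rho_1)\Bigr)^N.
\end{equation}
The difficulty is that the best $s$ changes after every outcome, while the
number of steps is unbounded. We smooth $W$ so that (b) acquires a surplus that
pays for these changes.

Let $h=\frac13N^{-1/3}$, $J=[h,1-h]$ and $\chi(y)=h^{-1/2}\cos(\pi y/2h)$.
Integrals and $L^2$ norms in this step are over $[-h,h]$, so that $\|\chi\|=1$
and $\|\chi'\|=\pi/2h$. For a pair with $W>0$ and for $s\in J$ define
\begin{equation}
w(s)=\frac12\log\int W_{s+y}^2\,\chi(y)^2dy,\qquad v(y)=e^{-w(s)}W_{s+y}.
\end{equation}
The function $w$ is convex by (c) and H\"older's inequality. By (\ref{lip}),
$|w(s)-\log W_s|\le\Lambda h$ and $v\le e^{\Lambda}$. Also $\|v\chi\|=1$.
Because $\chi(\pm h)=0$, the function $w$ is differentiable, with
$w'(s)=-\int v^2\chi\chi'$.

Now apply an instrument. Omit the outcomes on which $W$ vanishes, define $w_k$
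and $v_k$ for the others, and let $\Delta_k=w_k'(s)-w'(s)$. The Cauchy--Schwarz
inequality gives $|\Delta_k|\le\pi e^\Lambda h^{-1}\|(v_k-v)\chi\|$. With
$\kappa=\pi^2e^{2\Lambda}/(2h^2)$ it follows that
\begin{equation}
\int vv_k\chi^2=1-\tfrac12\|(v_k-v)\chi\|^2\le e^{-\Delta_k^2/(4\kappa)}.
\end{equation}
Multiply (b), taken at $s+y$, by $v(y)\chi(y)^2$ and integrate. We obtain
\begin{equation}\label{surplus}
e^{w(s)}\le\sum_ke^{w_k(s)}\int vv_k\chi^2
\le\sum_ke^{w_k(s)-\Delta_k^2/(4\kappa)}.
\end{equation}

Take any adaptive test. At a node where the copies have functions
$w^{1},\dots,w^{N}$, set
\begin{equation}
f(s)=\kappa s^2+\sum_iw^{i}(s),\qquad \Psi=\exp\min_{s\in J}f(s).
\end{equation}
Set $\Psi=0$ if $W$ vanishes on one of the copies. Consider an inner node with
$\Psi>0$, and let $s$ minimize $f$. The $k$-th child has the function
$f_k=f-w+w_k$, where $w$ belongs to the selected copy. For $t\in J$ we have
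$f'(s)(t-s)\ge0$. Since $f_k(t)-\kappa t^2$ is convex,
\begin{equation}
f_k(t)\ge f_k(s)+\Delta_k(t-s)+\kappa(t-s)^2\ge f_k(s)-\Delta_k^2/(4\kappa).
\end{equation}
By (\ref{surplus}), the values of $\Psi$ at the children add up to at least its
value at the node. Hence the sum over the leaves is at least the value at the
root, which is at least $e^{-N\Lambda h}(\min_sW_s(\rho_0,\rho_1))^N$.

A leaf has probabilities $p=\prod\tr A_i$ and $q=\prod\tr B_i$. Evaluating $f$
at $h$ and at $1-h$, and using (\ref{lip}) together with (a) at $0$ and $1$, we
get $\Psi\le e^{\kappa+2N\Lambda h}\min\{p,q\}$. Since $2R\ge\sum\min\{p,q\}$
and $\kappa+3N\Lambda h$ is a constant multiple of $N^{2/3}$, this proves
(\ref{lower}).

\emph{Step 3: invertible states.} Choose $\Lambda$ so that
$e^{-\Lambda}B\le A\le e^{\Lambda}B$ holds for $(A,B)=(\rho_0,\rho_1)$.
Instruments preserve this relation. For pairs that satisfy it,
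\begin{equation}
U_s(A,B)\ge e^{-\Lambda s}\tr B,\qquad U_s(A,B)\ge e^{-\Lambda(1-s)}\tr A.
\end{equation}
Indeed, these bounds hold for $U^{(0)}$, and they survive the recursion because
their right-hand sides satisfy (b) and (c) with equality. By (a), $U_0=\tr B$
and $U_1=\tr A$. So for a nonzero pair the convex function $\log U_s$ has slope
at least $-\Lambda$ at $0$ and at most $\Lambda$ at $1$. Step 2 therefore
applies to $W=U$ and gives (\ref{twosided}).

\emph{Step 4: arbitrary states.} By Step 1 we may assume $u>0$. Fix
$0<\delta<\frac12$ and $0<\eps\le e^{-5/\delta}$. For $t\in[0,1]$ and $x\ge0$
put
\begin{equation}
g(t)=1+\eps\bigl(e^{5/\delta}-e^{5t/\delta}\bigr),\qquad
\Theta(t,x)=\frac{g(t)(1+x)^{1+\eps}-1}{1-\delta}.
\end{equation}
Then $1\le g\le2$, $\Theta\ge x/(1-\delta)$ and $\Theta\ge x^{1+\eps}$. We need
two further properties.

First, the function $H_t(y)=\exp[-\Theta(t,-\log y)]$, with $H_t(0)=0$, is
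increasing and convex on $[0,1]$. This is because $\Theta_x\ge1+\eps$ and
$\Theta_{xx}\le\eps\Theta_x$, so that
$H_t''=y^{-2}H_t\cdot(\Theta_x^2-\Theta_x-\Theta_{xx})\ge0$.

Second, if $x(t)$ is non-negative and concave on $[0,1]$, then $\Theta(t,x(t))$
is concave on $[\delta,1-\delta]$. On that interval $x$ is the minimum of its
supporting lines, and $\Theta$ increases in $x$. It is therefore enough to treat
an affine $x$ that is non-negative on $[0,1]$. Such a function satisfies
$|x'|\le x/\delta$ on $[\delta,1-\delta]$, and hence
\begin{equation}
\frac{\bigl(g\,(1+x)^{1+\eps}\bigr)''}{(1+x)^{1+\eps}}
\le g''+\frac{4|g'|}{\delta}+\frac{4\eps}{\delta^2}
=\frac{\eps}{\delta^2}\bigl(4-5e^{5t/\delta}\bigr)<0.
\end{equation}

Now let $m=\tr A+\tr B$ and define
\begin{equation}\label{modified}
W_s(A,B)=m\max\Bigl\{(U_{1/2}/m)^2,\;H_t(U_t/m)\Bigr\},\qquad
t=\delta+(1-2\delta)s,
\end{equation}
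with $W=0$ if $m=0$. Since $m$ is additive over the outcomes of an instrument,
(b) for $W$ follows from (b) for $U$ and Jensen's inequality.

If $U_{1/2}=0$, then by (c) $U$ vanishes on $(0,1)$, so $W$ vanishes
identically. Otherwise (c) shows that $U$ is positive on $[0,1]$, and
$x(t)=-\log(U_t/m)$ is non-negative and concave. The second property then gives
(c) for $W$. It remains to check (a) at the endpoints. The first term in
(\ref{modified}) is at most $\tr A\,\tr B/m\le\min\{\tr A,\tr B\}$. At $s=0$ the
second is at most $m(U_\delta/m)^{1/(1-\delta)}\le\tr B$, and at $s=1$ it is
likewise at most $\tr A$. Thus $W$ is admissible.

To verify (\ref{lip}), note that $2\delta x(\frac12)\le x(t)\le2x(\frac12)$ on
$[\delta,1-\delta]$ by concavity. Define $x_0>0$ by
$(2\delta x_0)^{1+\eps}=2x_0$. If $x(\frac12)\ge x_0$, then
$\Theta(t,x(t))\ge2x(\frac12)$, so the first term in (\ref{modified}) is the
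larger one and $W$ is constant in $s$. If $x(\frac12)<x_0$, then on
$[\delta,1-\delta]$ the function $x$ is bounded by $2x_0$ and has Lipschitz
constant at most $2x_0/\delta$. In both cases (\ref{lip}) holds with a $\Lambda$
that depends only on $\delta$ and $\eps$.

For the pair $(\rho_0,\rho_1)$ we have $m=2$ and $x(t)\le\log(2/u)$. Step 2
gives
\begin{equation}
\liminf_{N\to\infty}\frac1N\log R_N^{\ad}\ge\log2-\Theta\bigl(0,\log(2/u)\bigr).
\end{equation}
As $\eps\to0$ and then $\delta\to0$, the right-hand side tends to $\log u$.

QED.

\subsection{Special Cases}

Call a pair of states \emph{blockwise pure} if $\mathbb{C}^d$ is an orthogonal
sum of subspaces $\mathcal H_k$ and
\begin{equation}
\rho_0=\sum_ka_k|\psi_k\rangle\langle\psi_k|,\qquad
\rho_1=\sum_kb_k|\phi_k\rangle\langle\phi_k|,
\end{equation}
where $a_k,b_k\ge0$ and $\psi_k,\phi_k$ are unit vectors in $\mathcal H_k$.
Commuting pairs are the case of one-dimensional blocks.

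\begin{proposition}\label{special}
If the minimum of $Q_s$ is attained at $s=0$ or $s=1$, or if the pair is
blockwise pure, then $\xi_{\ad}=\xi_{\joint}$.
\end{proposition}

\textbf{Proof:} In the first case we use the test that Kargin (2005) gave for a
pure state. Project every copy on the support of $\rho_0$, and accept $\rho_0$
exactly when all the projections succeed. The error is $\frac12Q_0^N$.
Exchanging the states gives $\frac12Q_1^N$.

In the second case we pass through the sample twice. The first pass measures the
block labels $k_1,\dots,k_N$. If $\prod a_{k_i}\ge\prod b_{k_i}$, the second
pass projects copy $i$ on $\psi_{k_i}$ and accepts $\rho_0$ exactly when all the
projections succeed. Otherwise it does the same with $\phi_{k_i}$ and $\rho_1$.
With $f_k=|\langle\psi_k|\phi_k\rangle|^2$, we have for every $0<s<1$
\begin{equation}
2R=\sum_{k_1,\dots,k_N}\min\Bigl\{\prod_ia_{k_i},\prod_ib_{k_i}\Bigr\}
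\prod_if_{k_i}\le\Bigl(\sum_ka_k^sb_k^{1-s}f_k\Bigr)^N=Q_s^N.
\end{equation}

QED.

\section{Separable Measurements}

Separable and PPT tests need not come from a tree, so they call for different
arguments. We first show that they reach the joint rate in no case beyond those
of Proposition \ref{special}. We then compute the separable rate for an open set
of pairs.

\subsection{Bounds}

The expressions $\tr\rho_0X^2$ and $\tr\rho_1X^2$ are non-negative quadratic
forms on the real space of Hermitian matrices. Two such forms can be
diagonalized together. So there is a basis $X_1,\dots,X_{d^2}$ of this space
with
\begin{equation}
\operatorname{Re}\tr\rho_0X_jX_k=\alpha_j\delta_{jk},\qquad
\operatorname{Re}\tr\rho_1X_jX_k=\beta_j\delta_{jk}.
\end{equation}
Expand $I=\sum_jc_jX_j$. Then $\hat p_j=\alpha_jc_j^2$ and
$\hat q_j=\beta_jc_j^2$ are probability distributions. They play for PPT tests
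the role that the distributions of Nussbaum and Szko{\l}a (2009) play for joint
tests. The passage to a quadratic problem below follows those authors; see Cheng
and Liu (2026) for its form in terms of harmonic means. The additional
ingredient is an average over partial transpositions.

\begin{theorem}\label{pptbound}
For any two states and all $N$,
\begin{equation}
R_N^{\ppt}\ge\frac14\sum_x\min\{\hat p^{\otimes N}(x),\hat q^{\otimes N}(x)\}.
\end{equation}
Consequently, $\xi_{\ppt}\le D_c(\hat p,\hat q)$.
\end{theorem}

\textbf{Proof:} Write $T=\sum_xt_xX_{x_1}\otimes\dots\otimes X_{x_N}$ with real
coefficients. The matrix $(\rho_1^{\otimes N})^{\Gamma_S}$ is non-negative, and
$T^{\Gamma_S}\ge(T^{\Gamma_S})^2$. Since the transpose of a Hermitian matrix is
its complex conjugate,
\begin{align}
\tr\rho_1^{\otimes N}T&\ge\tr(\rho_1^{\otimes N})^{\Gamma_S}(T^{\Gamma_S})^2
\notag\\
&=\sum_{x,y}t_xt_y\prod_{i\notin S}\tr\rho_1X_{x_i}X_{y_i}
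\prod_{i\in S}\overline{\tr\rho_1X_{x_i}X_{y_i}}.
\end{align}
Averaging over all $2^N$ sets $S$ replaces each factor by its real part. Thus
$\tr\rho_1^{\otimes N}T\ge\sum_x\beta_xt_x^2$, where
$\beta_x=\prod_i\beta_{x_i}$. The same argument applies to $\rho_0$ and $I-T$.
With the same product notation, and with $0/0=0$, we get
\begin{equation}
2R\ge\sum_x\bigl[\alpha_x(c_x-t_x)^2+\beta_xt_x^2\bigr]
\ge\sum_x\frac{\hat p_x\hat q_x}{\hat p_x+\hat q_x}
\ge\frac12\sum_x\min\{\hat p_x,\hat q_x\}.
\end{equation}
The bound on the rate follows from (\ref{chernoff}).

QED.

\begin{theorem}\label{class}
For any two states the following are equivalent:
\begin{enumerate}
\item[(i)] $\xi_{\ad}=\xi_{\joint}$;
\item[(ii)] $\xi_{\sep}=\xi_{\joint}$;
\item[(iii)] $\xi_{\ppt}=\xi_{\joint}$;
\item[(iv)] the minimum of $Q_s$ is attained at $s=0$ or $s=1$, or the pair is
blockwise pure.
\end{enumerate}
In particular, $\xi_{\ppt}<\xi_{\joint}$ for all noncommuting invertible states.
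\end{theorem}

\textbf{Proof:} In view of (\ref{chain}) and Proposition \ref{special}, the
equivalence will follow if (iii) implies (iv). Let $\rho_0=\sum_aaP_a$ and
$\rho_1=\sum_bbP'_b$ be the spectral decompositions over distinct eigenvalues,
zero included. For $t>0$ and Hermitian $X$,
\begin{equation}\label{quadratic}
\tr\rho_0(I-X)^2+t\tr\rho_1X^2
=\sum_{a,b}\Bigl[a\|P_a(I-X)P'_b\|_2^2+tb\|P_aXP'_b\|_2^2\Bigr],
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Minimize the left-hand side in
the basis $X_j$, and bound each term on the right by its own minimum. This gives
\begin{equation}\label{harmonic}
\sum_j\frac{t\hat p_j\hat q_j}{\hat p_j+t\hat q_j}
\ge\sum_{a,b}\frac{tab}{a+tb}\tr P_aP'_b .
\end{equation}
If equality holds, then a Hermitian minimizer $X$ satisfies
\begin{equation}\label{blocks}
P_aXP'_b=\frac{a}{a+tb}P_aP'_b\qquad\text{for all }(a,b)\ne(0,0).
\end{equation}

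For $0<s<1$ and $a,b\ge0$ we have
\begin{equation}
a^sb^{1-s}=\frac{\sin\pi s}{\pi}\int_0^\infty\frac{tab}{a+tb}\,t^{s-2}dt.
\end{equation}
Integrating (\ref{harmonic}) therefore gives
$\hat Q_s:=\sum_j\hat p_j^s\hat q_j^{1-s}\ge Q_s$. Extend $\hat Q_s$ to $[0,1]$
by continuity and let $s$ minimize it. By (iii) and Theorem \ref{pptbound},
$\hat Q_s=Q_s=\min Q$. If $s$ is an endpoint, then (iv) holds. If not, then
(\ref{harmonic}) is an equality for every $t>0$, since both sides are continuous
in $t$.

In this case take eigenvalues $0<a<a'$ of $\rho_0$. Formula (\ref{blocks})
determines $P_aX$ and, by taking adjoints, $XP_{a'}$. Hence
\begin{equation}
\sum_b\frac{a}{a+tb}P_aP'_bP_{a'}=P_aXP_{a'}
=\sum_b\frac{a'}{a'+tb}P_aP'_bP_{a'}.
\end{equation}
Subtracting, we obtain an identity of rational functions of $t$:
\begin{equation}
\sum_{b>0}\frac{b}{(a+tb)(a'+tb)}P_aP'_bP_{a'}=0.
\end{equation}
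If some term were nonzero, the one with the largest $b$ would have a pole at
$t=-a/b$ that no other term could cancel. So $P_aP'_bP_{a'}=0$ for positive
$a\ne a'$ and positive $b$. Exchanging the states gives $P'_bP_aP'_{b'}=0$ for
positive $b\ne b'$ and positive $a$.

It follows that the operators $P_aP'_b$ with $a,b>0$ have mutually orthogonal
ranges, and that the same is true of their adjoints. Their sum is $\Pi_0\Pi_1$,
the product of the two support projectors. Their singular value decompositions
thus combine into
\begin{equation}\label{svd}
\Pi_0\Pi_1=\sum_k\sqrt{f_k}\,|\psi_k\rangle\langle\phi_k|,\qquad f_k>0,
\end{equation}
where the $\psi_k$ are orthonormal eigenvectors of $\rho_0$ and the $\phi_k$ are
orthonormal eigenvectors of $\rho_1$. Complete the two families to orthonormal
eigenbases of the supports. By (\ref{svd}), the only nonzero inner products
between the two bases are the $\langle\psi_k|\phi_k\rangle$. So the pair is
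blockwise pure. The blocks are the spans of $\{\psi_k,\phi_k\}$, the lines
through the added vectors, and the common kernel.

Finally, distinct invertible states have $Q_0=Q_1=1>Q_{1/2}$. An invertible
blockwise pure pair has only one-dimensional blocks, so it commutes.

QED.

\subsection{Special Cases}

When is it enough to repeat one measurement? For a Hermitian matrix $L$ let
\begin{equation}
\mathcal E_L(\rho)=\int_0^1e^{\theta L}\rho\,e^{(1-\theta)L}d\theta .
\end{equation}
This is the gradient of $\tr\rho e^L$ with respect to $L$. It is Hermitian but
need not be non-negative.

\begin{theorem}\label{exact}
Let both states be invertible. Suppose that $0<s<1$ and a Hermitian $L$ satisfy
\begin{equation}\label{critical}
Z:=\mathcal E_{(s-1)L}(\rho_0)=\mathcal E_{sL}(\rho_1),\qquad\tr ZL=0,
\end{equation}
and that $Z\ge0$. Then, with $z=\tr Z$ and a constant $C$,
\begin{equation}
\tfrac14z^Ne^{-C\sqrt N}\le R_N^{\sep}\le\tfrac12z^N,\qquad
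\xi_{\ind}=\xi_{\ad}=\xi_{\sep}=-\log z.
\end{equation}
Such $s$ and $L$ exist for all pairs in an open set that contains every
commuting pair of invertible states.
\end{theorem}

The proof is the classical change of measure, with $Z/z$ in place of the tilted
distribution. The tail estimate it uses is a quantitative form of Stein's lemma
for separable measurements (see Hayashi 2006). The function $\Phi$ below comes
from the variational formulas of Berta, Fawzi and Tomamichel (2017).

\textbf{Proof:} Let $p$ and $q$ arise from measuring in an eigenbasis of $L$. The
inequality between geometric and arithmetic means gives, for any $s\in(0,1)$ and
$L$,
\begin{equation}\label{phi}
\sum_ip_i^sq_i^{1-s}\le\Phi(s,L):=s\tr\rho_0e^{(s-1)L}+(1-s)\tr\rho_1e^{sL}.
\end{equation}
Under (\ref{critical}) we have $\Phi=z$, so repeating this measurement yields
$R\le\frac12z^N$.

For the lower bound consider the state $\tau=Z/z$. Let $(\rho,\omega)$ be either
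$(\rho_0,e^{(s-1)L}/z)$ or $(\rho_1,e^{sL}/z)$. In both cases
$\tau=\mathcal E_{\log\omega}(\rho)$ and $\tr\tau\log\omega=-\log z$. Put
$Y=(\omega+r)^{-1}$. Comparing entries in an eigenbasis of $\omega$ shows that
$\rho=\int_0^\infty Y\tau Y\,dr$. Define
\begin{equation}
G=\tau+\int_0^\infty\Bigl[\frac{\tau}{1+r}+rY\tau Y-Y\tau-\tau Y\Bigr]dr .
\end{equation}
The integrand is $O(r^{-2})$, and direct integration gives
$\tr G=\tr\tau\log\omega$. Since
$\log y=\int_0^\infty[(1+r)^{-1}-(y+r)^{-1}]dr$, we have for every $y>0$
\begin{equation}
G-\tau-\tau\log y+y\rho
=\int_0^\infty(y+r)\Bigl(Y-\frac1{y+r}\Bigr)\tau\Bigl(Y-\frac1{y+r}\Bigr)dr\ge0.
\end{equation}
Take a nonzero $E\ge0$ and put $y=\tr\tau E/\tr\rho E$, which lies in
$[0,\|\rho^{-1}\|]$. Pairing the last inequality with $E$ gives
$(\tr\rho E)\,y\log y\le\tr GE$; for $y=0$ this follows by a limit. By Taylor's
formula there is a $C_1$ such that $y^{1+\nu}\le y+\nu y\log y+C_1\nu^2$ for all
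such $y$ and all $\nu\in[0,1]$. Therefore
\begin{equation}\label{onecopy}
(\tr\tau E)^{1+\nu}(\tr\rho E)^{-\nu}\le\tr(\tau+\nu G+C_1\nu^2\rho)E.
\end{equation}

Let $V$ and $P$ be the distributions of the outcome of a separable measurement
under $\tau^{\otimes N}$ and $\rho^{\otimes N}$. Multiply (\ref{onecopy}) over
the $N$ factors of an outcome, and sum over the outcomes, which add up to $I$.
With $\nu=N^{-1/2}$ we get
\begin{equation}
\sum_xV(x)\Bigl(\frac{V(x)}{P(x)}\Bigr)^\nu\le(1-\nu\log z+C_1\nu^2)^N
\le z^{-N\nu}e^{C_1}.
\end{equation}
For $C\ge C_1+\log4$, Markov's inequality shows that
$P(x)\ge z^Ne^{-C\sqrt N}V(x)$ outside a set of $V$-probability at most
$\frac14$. For large $C$ this holds under both hypotheses at once on a set of
$V$-probability at least $\frac12$. Summing over that set gives
$R\ge\frac14z^Ne^{-C\sqrt N}$.

It remains to find $s$ and $L$. Minimize $\sum_ip_i^sq_i^{1-s}$ over
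$s\in[0,1]$ and over measurements in orthonormal bases $\{e_i\}$. For distinct
invertible states the minimum is less than one, so $0<s<1$; for equal states take
$s=\frac12$. The matrix $L=\sum_i\log(p_i/q_i)|e_i\rangle\langle e_i|$ turns
(\ref{phi}) into an equality. Hence $(s,L)$ minimizes $\Phi$. The vanishing of
the derivatives in $L$ and in $s$ gives the two equations (\ref{critical}).

Now let a sequence of pairs converge to a commuting invertible pair. Along a
subsequence the minimizing $s$ and bases converge to a minimizer for the limit
pair, and then $L$ and $Z$ converge too. We claim that in the limit
$L=\log\rho_0-\log\rho_1$. This is clear if the limit states are equal.
Otherwise $0<s<1$. Let $\{g_k\}$ be a common eigenbasis, with eigenvalues $a_k$
and $b_k$. H\"older's inequality gives
$p_i^sq_i^{1-s}\ge\sum_k|\langle e_i|g_k\rangle|^2a_k^sb_k^{1-s}$, and
minimality forces equality for every $i$. So $a_k/b_k=p_i/q_i$ whenever
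$\langle e_i|g_k\rangle\ne0$, which proves the claim. The limit of $Z$ is thus
$\rho_0^s\rho_1^{1-s}>0$. Consequently $Z>0$ for all pairs close enough to the
given one.

QED.

\section{Illustration}

Both examples concern qubits. In the first, adaptivity is useless and the loss
relative to joint measurements can be as large as (\ref{chain}) permits. Let
\begin{equation}
\rho_0=\frac12\begin{pmatrix}1+x&y\\y&1-x\end{pmatrix},\qquad
\rho_1=\frac12\begin{pmatrix}1-x&y\\y&1+x\end{pmatrix},
\end{equation}
where $x,y>0$ and $x^2+y^2<1$. Here $F=\sqrt{1-x^2}$. By symmetry the minimum in
(\ref{qcb}) is at $s=\frac12$, and
\begin{equation}
\xi_{\joint}=-\log\Bigl(1-\frac{x^2}{1+\sqrt{1-x^2-y^2}}\Bigr).
\end{equation}
Equations (\ref{critical}) hold for $s=\frac12$ and
$L=2\operatorname{artanh}(x)\operatorname{diag}(1,-1)$. The matrix $Z$ has
diagonal entries $F/2$ and off-diagonal entries
$xy/(2F\operatorname{artanh}x)$. By Theorem \ref{exact},
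\begin{equation}
\xi_{\ad}=\xi_{\sep}=-\log F\qquad\text{whenever}\qquad
xy\le(1-x^2)\operatorname{artanh}x.
\end{equation}
This covers the case $x=y=0.8/\sqrt2$ computed by Calsamiglia et al.\ (2010).
There $\xi_{\sep}=-\frac12\log0.68\approx0.193$, while
$\xi_{\joint}=-\log0.8\approx0.223$.

To apply Theorem \ref{pptbound}, let $X$ have diagonal entries $a\pm b$ and
off-diagonal entries $c\pm ic'$, and put $w=\sqrt{1-y^2}$. Then
\begin{equation}
\tr\rho_0X^2=\frac{w+x}{2w}(wa+b)^2+\frac{w-x}{2w}(wa-b)^2+(c+ya)^2+c'^2.
\end{equation}
So $\hat p=\bigl(\frac12w(w+x),\frac12w(w-x),y^2,0\bigr)$, and $\hat q$ is
obtained by changing the sign of $x$. It follows that
\begin{equation}
-\log F\le\xi_{\ppt}\le-\log\bigl(y^2+w\sqrt{w^2-x^2}\bigr).
\end{equation}
As $x\to0$ both sides are $x^2/2+O(x^4)$, so
$\xi_{\joint}/\xi_{\ppt}\to2/(1+w)$. Letting $y\to1$, we see that Kargin's
factor of two cannot be reduced even if all PPT tests are allowed.

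In the second example it pays to return to a copy. For small $\eps>0$ take
$\psi=(1,\eps^2)$, $\phi=(\eps^2,1)$ and
\begin{equation}
\rho_0=\frac{|\psi\rangle\langle\psi|+\eps^6I}{1+\eps^4+2\eps^6},\qquad
\rho_1=\frac{|\phi\rangle\langle\phi|+\eps^6I}{1+\eps^4+2\eps^6}.
\end{equation}
Let $p$ and $q$ come from any measurement of one copy. By symmetry it suffices
to consider $s\le\frac12$. The Cauchy--Schwarz inequality gives
$\sum\sqrt{p_iq_i}\ge\frac12\langle\psi|\phi\rangle=\eps^2$, and then H\"older's
inequality gives $\sum p_i^sq_i^{1-s}\ge\eps^{4(1-s)}$. Since
$\rho_0\ge\frac12\eps^6\rho_1$, the same sum is also at least
$\frac12\eps^{6s}$. Using the first bound for $s\ge\frac25$ and the second for
$s\le\frac25$, we obtain
\begin{equation}\label{indrate}
\xi_{\ind}\le\tfrac{12}5\log(1/\eps)+\log2.
\end{equation}

Now apply the instrument
\begin{equation}
K_1=\frac{\operatorname{diag}(1,\sqrt\eps)}{\sqrt{1+\eps}},\qquad
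K_2=\frac{\operatorname{diag}(\sqrt\eps,1)}{\sqrt{1+\eps}},
\end{equation}
and let $(A_1,B_1)$ be the pair after the first outcome. Consider the two
orthonormal bases that contain the direction of $K_1\psi$ and of $K_1\phi$,
respectively. In the first, the diagonals of $A_1$ and $B_1$ are of order
$(1,\eps^7)$ and $(\eps^4,\eps)$. In the second they are of order $(1,\eps^3)$
and $(\eps^6,\eps)$. Measuring in these bases and using (a) and (b), we get
\begin{equation}
U_{3/10}(A_1,B_1)=O(\eps^{14/5}),\qquad U_{5/8}(A_1,B_1)=O(\eps^{9/4}).
\end{equation}
Because $\frac12=\frac5{13}\cdot\frac3{10}+\frac8{13}\cdot\frac58$, property (c)
gives $U_{1/2}(A_1,B_1)=O(\eps^{32/13})$. The second outcome is symmetric, so
$u=O(\eps^{32/13})$ by (b). Theorem \ref{main} now yields
\begin{equation}
\xi_{\ad}\ge\tfrac{32}{13}\log(1/\eps)-O(1),
\end{equation}
which exceeds (\ref{indrate}) for small $\eps$. The states are invertible, so by
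Hayashi (2009, Section V) adaptive tests that measure each copy only once have
rate $\xi_{\ind}$. The gain is therefore due to revisiting the copies.

\section{Conclusion}

The Chernoff rate of adaptive tests is determined by the largest admissible
function of a single pair of states. It can be strictly greater than the rate of
any test that measures each copy once. Outside two explicit families of pairs it
is strictly less than the joint rate, and so are the rates of separable and PPT
tests.

Three problems are not solved here. The recursion for $U$ comes with no estimate
of its speed of convergence, and we have no closed form for $U$ in general. The
separable rate is known only under the conditions of Theorems \ref{class} and
\ref{exact}, and we do not know whether it can exceed the adaptive rate. For PPT
tests, outside the cases of Theorem \ref{class}, we have only bounds.

\section*{References}
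\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}}
\item Audenaert, K. M. R., J. Calsamiglia, R. Mu\~noz-Tapia, E. Bagan,
Ll. Masanes, A. Ac\'{\i}n and F. Verstraete (2007). Discriminating states: the
quantum Chernoff bound. \emph{Phys. Rev. Lett.} 98, 160501.
\item Berta, M., O. Fawzi and M. Tomamichel (2017). On variational expressions
for quantum relative entropies. \emph{Lett. Math. Phys.} 107, 2239--2265.
\item Calsamiglia, J., R. Mu\~noz-Tapia, Ll. Masanes, A. Ac\'{\i}n and E. Bagan
(2008). Quantum Chernoff bound as a measure of distinguishability between
density matrices: application to qubit and Gaussian states. \emph{Phys. Rev. A}
77, 032311.
\item Calsamiglia, J., J. I. de Vicente, R. Mu\~noz-Tapia and E. Bagan (2010).
Local discrimination of mixed states. \emph{Phys. Rev. Lett.} 105, 080504.
arXiv:1004.5522.
\item Cheng, H.-C. and P.-C. Liu (2026). Multiple quantum hypothesis testing:
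one-shot pairwise bounds and sharp asymptotics. arXiv:2606.06246.
\item Chernoff, H. (1952). A measure of asymptotic efficiency for tests of a
hypothesis based on the sum of observations. \emph{Ann. Math. Statist.} 23,
493--507.
\item Hayashi, M. (2006). \emph{Quantum Information: An Introduction}. Springer.
\item Hayashi, M. (2009). Discrimination of two channels by adaptive methods and
its application to quantum system. \emph{IEEE Trans. Inform. Theory} 55,
3807--3820. arXiv:0804.0686.
\item Kargin, V. (2005). On the Chernoff bound for efficiency of quantum
hypothesis testing. \emph{Ann. Statist.} 33, 959--976. arXiv:math/0308077.
\item Ma, N. and P. Ishwar (2013). The infinite-message limit of two-terminal
interactive source coding. \emph{IEEE Trans. Inform. Theory} 59, 4071--4094.
\item Nuradha, T., S. Bhalerao, C. Hirche, M. M. Wilde and M. Xu (2026).
Super-multiplicativity of the noncommutative minimum and applications to quantum
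privacy and hypothesis testing. arXiv:2611.30038.
\item Nussbaum, M. and A. Szko{\l}a (2009). The Chernoff lower bound for
symmetric quantum hypothesis testing. \emph{Ann. Statist.} 37, 1040--1057.
\item Owari, M. and M. Hayashi (2014). Asymptotic local hypothesis testing
between a pure bipartite state and the completely mixed state. \emph{Phys. Rev.
A} 90, 032327. arXiv:1105.3789.
\end{list}

\end{document}
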